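# The exact semidegree threshold for cyclic triangle factors in oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Molla proved that, for some unspecified $c>0$, every large $n$-vertex oriented graph of minimum semidegree at least $(1/2-c)n$ has either a cyclic triangle factor or a divisibility barrier. They asked for the optimal constant, noting that the threshold is at least $(4/9-o(1))n$. We determine the threshold exactly: for every large $n$ divisible by $3$, it is $\lceil (8n-11)/17\rceil$. This follows from a sharp condition involving both the minimum semidegree and the minimum total degree. The same condition gives the threshold $7n/16+O(1)$ for tournaments, with an exactly matching construction for infinitely many $n$.

## 1. Introduction

For an oriented graph $G$, let $\delta^0(G)$ be the minimum of all indegrees and outdegrees, and let $\delta^{\rm tot}(G)$ be the minimum degree of the underlying graph. A *triangle* always means a cyclic triangle. A *factor* is a family of disjoint triangles covering all vertices.

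A partition $(V_0,V_1,V_2)$ of $V(G)$ into nonempty sets, indexed by $\mathbb Z_3$, is *cyclic* if there is no edge from $V_{i+1}$ to $V_i$ for any $i$. Every triangle then lies in one part or meets all three. Following [7], $G$ has a *divisibility barrier* if $3\nmid |V(G)|$, or if $G$ has a cyclic partition whose part sizes are not all congruent modulo $3$. A divisibility barrier clearly rules out a factor.

**Previous results.** Cuckler and Yuster conjectured that every regular tournament of order divisible by $3$ has a factor (see [6, 7]). Keevash and Sudakov [6] proved that, for some $c>0$ and large $n$, the condition $\delta^0(G)\ge(1/2-c)n$ gives disjoint triangles covering all but at most three vertices. Li and Molla [7, Theorem 1.4] proved that, for some $c>0$ and large $n$, such a graph has a factor if and only if it has no divisibility barrier. This settled the conjecture for large $n$.

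Li and Molla did not compute $c$, and observed that an example from [6] gives $c\le 1/18$. They asked [7, Problem 1.6] for the smallest $\phi\ge0$ such that their conclusion holds whenever $\delta^0(G)\ge(4/9+\phi)n$ and $n$ is large. To our knowledge, neither bound has since been improved.

**New results.** We solve this problem exactly.

**Theorem 1.** *The following hold for all sufficiently large $n$.*

1. *An $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(8n-11)/17$ has a factor if and only if it has no divisibility barrier.*
2. *If $3\mid n$, then some $n$-vertex oriented graph $G$ with $\delta^0(G)=\lfloor(8n-12)/17\rfloor$ has neither a factor nor a divisibility barrier.*

Thus the optimal constant in the Li–Molla theorem is $c=1/34$, and $\phi=4/153$. Since $\delta^{\rm tot}\ge2\delta^0$, part 1 is a special case of the next theorem.

**Theorem 2.** *Let $n$ be sufficiently large, and let $G$ be an $n$-vertex oriented graph with*
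$$16\,\delta^0(G)+9\,\delta^{\rm tot}(G)\ge16n-23 .$$
*Then $G$ has a factor if and only if it has no divisibility barrier. In particular, this equivalence holds for tournaments with $\delta^0(G)\ge(7n-14)/16$.*

The constants $23$ and $14$ cannot be replaced by $24$ and $15$.

Section 2 gives the constructions. The two main new ingredients in the proof of Theorem 2 are the existence of a fractional factor (Section 4) and a classification of the group-valued colourings that sum to zero on every triangle (Section 5). Both hold slightly below the threshold. Section 6 combines them using the absorbing method of Rödl, Ruciński and Szemerédi [9], in the reachability and lattice form developed in [2, 5, 8] and also used in [7]. Section 7 finishes with an exact count.

## 2. The constructions

Let $p\ge1$, $q\ge2p$ and $s\ge0$. Take disjoint sets $P,S,M,V_1,V_2$ of sizes $p,s,p,q,q$, and one further vertex $u$. Put $V_0=P\cup S\cup M$ and $r(m)=\lfloor(m-1)/2\rfloor$. On each nonempty one of the five sets, of size $m$ say, place a tournament of minimum semidegree $r(m)$. Add all edges in the directions
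$$V_0\to V_1\to V_2\to V_0,\qquad P\to S\to M\to P,\qquad M\cup V_1\to u\to P\cup V_2 .$$
The resulting graph has $n=2p+2q+s+1$ vertices, and
$$\delta^{\rm tot}=n-1-s,\qquad \delta^0=\min\{p+q,\ r(p)+s+q,\ r(q)+2p+s\}. \tag{1}$$
Assume that $3\mid n$.

*There is no factor.* A triangle $T$ avoiding $u$ satisfies $|T\cap V_1|\equiv|T\cap V_2|\pmod 3$. A triangle through $u$ has the form $u\to P\to V_1\to u$ or $u\to V_2\to M\to u$, so it has $|T\cap V_1|-|T\cap V_2|=\pm1$. A factor would therefore contradict $|V_1|=|V_2|$.

*There is no divisibility barrier.* The index function $\chi$ of a cyclic partition would be a nonconstant map to $\mathbb Z_3$ summing to zero on every triangle. Every transversal of $V_0,V_1,V_2$ is a triangle. Hence $\chi$ has a constant value $\chi_i$ on $V_i$, and $\chi_0+\chi_1+\chi_2=0$. The two kinds of triangle through $u$ give $\chi(u)=\chi_2=\chi_1$. Then $\chi_0=-2\chi_1=\chi_1$, so $\chi$ is constant, a contradiction.

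For Theorem 1(2), let $D=\lfloor(8n-12)/17\rfloor$ and take
$$s=n-1-2D,\qquad p=2s-1,\qquad q=D-p .$$
For large $n$ we have $q\ge2p$. The first two terms of the minimum in (1) equal $D$. The inequality $17D\le8n-12$ is equivalent to $q\le6s-3$. It gives $q-r(q)\le3s-1=p+s$, so the third term is at least $D$. This proves Theorem 1(2).

For the sharpness of Theorem 2, take $p=2a+1$, $q=6a+3$ and any $0\le s\le a+1$ with $3\mid a+s$. Then $n=16a+s+9$ and $\delta^0=7a+s+3$, so $16\delta^0+9\delta^{\rm tot}=16n-24$. When $s=0$, this is a tournament with $\delta^0=(7n-15)/16$. For any other large multiple $n$ of $3$, adding a bounded number of vertices to $P$ in such a tournament gives an example with $\delta^0=7n/16-O(1)$, since the two arguments above do not use $|P|=|M|$.

## 3. Preliminaries

For an oriented graph $G$ on a set $V$ of $n$ vertices, write
$$\delta=\delta^0(G),\qquad z=n-2\delta,\qquad Z(v)=V\setminus(N^+(v)\cup N^-(v)),\qquad \zeta=\max_v|Z(v)| .$$
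Note that $v\in Z(v)$ and $1\le\zeta\le z$. The hypothesis of Theorem 2 is equivalent to
$$8z+9\zeta\le n+23. \tag{2}$$
Call $G$ *dense* if $8z+9\zeta\le1.01n$. In a dense graph,
$$\kappa z+\kappa'\zeta<n\qquad\text{whenever }\kappa\le7.9\text{ and }\kappa+\kappa'\le16.8. \tag{$*$}$$
Indeed, the left side is at most $7.9(z-\zeta)+16.8\zeta\le0.989(8z+9\zeta)$.

Reversing all edges preserves these parameters and the vertex sets of triangles. We use this symmetry freely. For a function $w$ on $V$, we write $w(S)=\sum_{x\in S}w(x)$.

For an edge $x\to y$, put
$$C(xy)=N^+(y)\cap N^-(x),\qquad I(xy)=V\setminus(N^+(y)\cup N^-(x)).$$
Thus $C(xy)$ is the set of vertices completing $xy$ to a triangle. The following facts are immediate.

* **(F1)** If $S\neq\emptyset$, the average outdegree in $G[S]$ is at most $(|S|-1)/2$. Hence the average of $|S\setminus N^+(x)|$ over $x\in S$ exceeds $|S|/2$. The same holds for in-neighbourhoods.
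* **(F2)** Every edge satisfies $|I(xy)|\le z+|C(xy)|$.
* **(F3)** Any $k$ vertices have a common neighbour, in the underlying graph, in any set of more than $k\zeta$ vertices. In particular, any set of more than $2\zeta$ vertices is connected in the underlying graph.

Shen [10] proved that an oriented graph on $h\ge1$ vertices with minimum outdegree at least $0.355h$ contains a triangle. We use the following standard consequence, and its analogue for indegrees.

**Lemma 3.** *Let $H\subseteq V$ be nonempty and triangle-free, and let $x$ have the minimum outdegree $d$ in $G[H]$. Then $d\le\frac5{14}|H|$ and $d\le\frac{14}9|Z(x)\cap H|$.*

*Proof.* The first bound follows from Shen's theorem. If $d>0$, the same bound gives $y\in N^+(x)\cap H$ with at most $5d/14$ out-neighbours in $N^+(x)\cap H$. As $y$ has no out-neighbour in $N^-(x)\cap H$, it has at least $9d/14$ in $Z(x)\cap H$. ∎

## 4. Fractional factors

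A *fractional factor* assigns nonnegative weights to triangles so that the total weight at each vertex is $1$.

**Proposition 4.** *Every dense oriented graph has a fractional factor.*

*Proof.* Suppose not. By Farkas' lemma there is $w:V\to\mathbb R$ with $w(V)<0$ and $w(T)\ge0$ for every triangle $T$. Scale $w$ so that its minimum is $w(v)=-1$. Replacing $w$ by $\min\{w,2\}$ preserves these properties, so assume $-1\le w\le2$.

Put $P=N^+(v)$, $M=N^-(v)$ and $Z=Z(v)$. For $S\subseteq V$, write $S_{<s}=\{x\in S:w(x)<s\}$, and let $g(s)=|P_{<s}|+|M_{<s}|$. We prove an inequality for each $t\in(0,1)$ and then integrate it.

Fix $t$ and let $A=V_{<-t}$, so that $v\in A$. As no triangle has negative weight:

* **(a)** there is no edge $x\to y$ with $x\in P$, $y\in M$ and $w(x)+w(y)<1$;
* **(b)** no triangle has two vertices in $A$ and its third vertex in $V_{<2t}$.

In particular, $A$ is triangle-free.

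*Choosing two vertices of $A$.* Let $a$ have the minimum indegree $d_1$ in $G[A\cap M]$. If $A\cap M=\emptyset$, put $a=v$ and $d_1=0$. Let
$$A'=A\cap P\cap N^+(a),\qquad e=|(A\cap P)\setminus A'| .$$
By (a), these $e$ vertices lie in $Z(a)$. Hence
$$|Z(a)\setminus P|\le\zeta-e. \tag{3}$$
Let $b$ have the minimum outdegree $d_2$ in $G[A']$. If $A'=\emptyset$, put $b=v$ and $d_2=0$. Either $a\to b$ or $a=b=v$, so (b) gives
$$N^+(b)\cap N^-(a)\cap V_{<2t}=\emptyset. \tag{4}$$

Define
$$j=|(A\cap P)\setminus N^+(b)|+|(A\cap M)\setminus N^-(a)|,\qquad h=|A'|+|A\cap M|=g(-t)-e,$$
and put $d=d_1+d_2$. Then $j\ge h-d$. Lemma 3 and (3) give $h\ge\frac{14}5d$ and $d\le\frac{14}9(2\zeta-e)$. Therefore
$$4j+2e-3g(-t)\ \ge\ h-4d-e\ \ge\ -\tfrac65d-e\ \ge\ -\tfrac{56}{15}\zeta. \tag{5}$$

*Four degree counts.* Put $J^+=|P_{<t}\setminus N^+(b)|$ and $J^-=|M_{<t}\setminus N^-(a)|$. Then $J:=J^++J^-\ge j$. Counting the vertices outside $N^+(b)$ and outside $N^-(a)$, and using (a), we get
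$$|M_{<1+t}|+J^++|Z\setminus N^+(b)|\le n-\delta,$$
$$|P_{<1+t}|+J^-+|Z\setminus N^-(a)|\le n-\delta .$$
Add these and use (4):
$$g(1+t)+J+|Z_{<2t}|\le n+z. \tag{6}$$

Next let $S=P_{<t}\cap N^+(b)$. If $S\ne\emptyset$, choose $x\in S$ with $|S\setminus N^+(x)|\ge|S|/2$. Otherwise let $x=b$. In both cases, (a) and (b) show that $x$ has no out-neighbour in $M_{<1-t}$ or in $A\cap N^-(b)$. Hence
$$|M_{<1-t}|+\tfrac12(|P_{<t}|-J^+)+|(A\setminus M)\cap N^-(b)|\le n-\delta .$$
Symmetrically,
$$|P_{<1-t}|+\tfrac12(|M_{<t}|-J^-)+|(A\setminus P)\cap N^+(a)|\le n-\delta .$$
By (3) and (4), the last terms on the two left sides sum to at least
$$|(A\setminus M)\setminus N^+(b)|-\zeta+|(A\setminus P)\setminus N^-(a)|-(\zeta-e)\ \ge\ j+|Z_{<-t}|-2\zeta+e .$$
Thus
$$g(1-t)+\tfrac12g(t)-\tfrac12J+j+e+|Z_{<-t}|\le n+z+2\zeta. \tag{7}$$

*Integration.* Add three times (6) to twice (7), and use $J\ge j$ and (5). This gives
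$$3g(1+t)+2g(1-t)+g(t)+3g(-t)+3|Z_{<2t}|+2|Z_{<-t}|\le5n+5z+\tfrac{116}{15}\zeta .$$
Integrate over $t\in(0,1)$. The terms involving $g$ contribute
$$3\int_{-1}^2g(s)\,ds=\sum_{x\in P\cup M}(6-3w(x)).$$
A vertex $u\in Z$ contributes $3-\frac32w(u)$ if $w(u)\ge0$, and $3-2w(u)$ otherwise. Since $w(u)\ge-1$, its contribution is at least $(6-3w(u))-4$. We conclude that
$$6n-3w(V)-4\zeta\le5n+5z+\tfrac{116}{15}\zeta .$$
Hence $3w(V)\ge n-5z-\frac{176}{15}\zeta$, which is positive by $(*)$. This is a contradiction. ∎

To pass to disjoint triangles, we use random sampling in the spirit of [1]. Hoeffding's inequality for sampling without replacement [3] and a union bound give the following.

* **(F4)** Let $\varepsilon>0$, let $k$ be large in terms of $\varepsilon$, and let $n$ be large in terms of $k$. If $8z+9\zeta\le1.005n$, then a uniformly random $k$-subset of $V$ induces a dense graph with probability at least $1-\varepsilon$.

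We also use the weighted Frankl–Rödl–Pippenger theorem (see Kahn [4]). It states that for every $\varepsilon>0$ there is $\alpha>0$ with the following property. If a $3$-uniform hypergraph has a fractional matching of total weight $W$ in which the edges containing any given pair have total weight at most $\alpha$, then it has a matching of size at least $(1-\varepsilon)W$.

**Corollary 5.** *Let $\varepsilon>0$ and let $n$ be sufficiently large. If $8z+9\zeta\le1.005n$, then $G$ has disjoint triangles covering all but at most $2\varepsilon n$ vertices.*

*Proof.* Take $k$ as in (F4). For each $k$-set $K$ inducing a dense graph, fix a fractional factor $h_K$ of $G[K]$. Put $h_K=0$ for all other $k$-sets. Then $\frac nk\mathbb E[h_K]$ is a fractional matching in the hypergraph of triangles. Its total weight is at least $(1-\varepsilon)n/3$, and each pair receives weight at most $k/n$. Apply the theorem above. ∎

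## 5. Zero-sum colourings

A *zero-sum colouring* is a map $\chi$ from $V$ to an abelian group with $\chi(T)=0$ for every triangle $T$. Its *classes* are its nonempty fibres. We write $\chi_B$ for the colour of a monochromatic set $B$.

**Proposition 6.** *Every nonconstant zero-sum colouring of a dense oriented graph has exactly three classes. In a suitable order they form a cyclic partition $(V_0,V_1,V_2)$, with*
$$(n-2z)/3\le|V_i|\le(n+2z)/3. \tag{8}$$
*Each class contains a triangle, and some triangle meets all three classes.*

*Proof.* We start with a local observation.

**Claim A.** *Suppose that $x\to u\to y$, $x\to y$ and $\chi(u)\notin\{\chi(x),\chi(y)\}$. Then $C(xy)\subseteq Z(u)$, and so $|I(xy)|\le z+\zeta$.*

Let $t\in C(xy)$. If $u\to t$, the triangles $xut$ and $xyt$ give $\chi(u)=\chi(y)$. If $t\to u$, the triangles $uyt$ and $xyt$ give $\chi(u)=\chi(x)$. Thus $t\in Z(u)$, and (F2) gives the bound.

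Put $\lambda=\delta-\frac{14}9\zeta$, and call a class *large* if its size is at least $\lambda$. By $(*)$, both $7z+\frac{82}9\zeta$ and $3z+\frac{28}3\zeta$ are less than $n$. Equivalently,
$$\lambda>3(z+\zeta)\qquad\text{and}\qquad\lambda>n/3 .$$

**Claim B.** *If $v$ has at most $\frac{14}9\zeta$ out-neighbours in its own class, then all its other out-neighbours lie in a single class, and that class is large.*

Let $Q$ be the set of these other out-neighbours, so $|Q|\ge\lambda$. Let $S$ consist of the vertices of $Q$ that have an in-neighbour in $Q$ of a different colour. For $x\in S$, Claim A gives
$$|Q\setminus N^+(x)|\le|I(vx)|\le z+\zeta. \tag{9}$$
By (F1), $|S|\le2(z+\zeta)$. Hence $H=Q\setminus S$ has more than $z+\zeta\ge2\zeta$ vertices. No edge within $H$ joins different colours, so $H$ is monochromatic by (F3). A vertex of $S$ of another colour would have no out-neighbour in $H$, contrary to (9). This proves Claim B.

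Call a class $B$ *neutral* if $3\chi_B=0$. No triangle has exactly two vertices in a neutral class, and every non-neutral class is triangle-free. Steps 1–3 show that $G$ has a cyclic partition. For that purpose we may replace $\chi$ by any nonconstant zero-sum colouring.

**Step 1.** *We may assume that there is a neutral class $B$ with $|B|\ge n/3$, which is large if any class is large.*

If all classes are neutral, then all colours lie in a vector space over $\mathbb F_3$. Compose $\chi$ with a linear functional separating two colours, and let $B$ be a largest class of the new colouring.

Otherwise some class is triangle-free, so a large class exists by Lemma 3 and Claim B. If a large class is neutral, we are done. Suppose none is. Then all large classes are triangle-free. By Lemma 3, Claim B and $\lambda>n/3$, there are exactly two of them, $A$ and $A'$. The elements $2\chi_A+\chi_{A'}$ and $\chi_A+2\chi_{A'}$ are distinct, so we may assume the first is nonzero.

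Choose $x\in A$ with at most $\frac{14}9\zeta$ out-neighbours in $A$. By Claim B, $N^+(x)\subseteq A\cup A'$. The set $S=N^-(x)\cap A$ has size at least $\lambda-\frac{23}9\zeta>2z$. By (F1), some $y\in S$ satisfies
$$|I(yx)|\ge|S\setminus N^-(y)|>z .$$
By (F2), the edge $yx$ lies in a triangle. Its third vertex lies in $A\cup A'$, which is impossible because $3\chi_A\neq0$ and $2\chi_A+\chi_{A'}\ne0$.

**Step 2.** *No vertex outside $B$ has both an in-neighbour and an out-neighbour in $B$.*

Suppose that $v\notin B$ and that $P=N^+(v)\cap B$ and $M=N^-(v)\cap B$ are nonempty. Let their sizes be $p$ and $m$. By symmetry, assume $p\le m$. By $(*)$ we have $p+m\ge n/3-\zeta>4\zeta$, so $m>2\zeta$.

Since $B$ is neutral, there is no edge from $P$ to $M$. Define
$$i(x)=|P\setminus N^+(x)|\quad(x\in P),\qquad i(y)=|M\setminus N^-(y)|\quad(y\in M).$$
If $x\in P$ and $y\in M$ are adjacent, then $y\to x$ and $y\to v\to x$. Claim A gives
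$$i(x)+i(y)\le|I(yx)|\le z+\zeta. \tag{10}$$
Fix $x_0\in P$ with $i(x_0)\ge p/2$, and put $M_0=M\setminus Z(x_0)$. Then $|M_0|\ge m-\zeta$, and
$$i(y)\le z+\zeta-p/2\qquad(y\in M_0). \tag{11}$$

First suppose $p\le\zeta$. Then $x_0$ has at most $p/2+\zeta\le\frac32\zeta$ out-neighbours in $B$. By Claim B a large class exists, so $B$ is large. On the other hand, (F1) applied to $M_0$ and (11) give $p+m\le2z+3\zeta$. Thus $|B|\le2z+4\zeta\le3(z+\zeta)<\lambda$, a contradiction.

Now suppose $p>\zeta$. Each $y\in M$ has at least $p-\zeta$ neighbours in $P$. By (F1), one of them has $i(x)\ge(p-\zeta)/2$. By (10), the bound in (11), increased by $\zeta/2$, holds for every $y\in M$. Averaging over $M$ gives
$$\frac m2\le z+\zeta-\frac p2+\frac\zeta m\cdot\frac\zeta2\le z+\frac54\zeta-\frac p2 .$$
Therefore $n\le3|B|\le3(p+m+\zeta)\le6z+10.5\zeta$, contrary to $(*)$.

**Step 3.** *$G$ has a cyclic partition.*

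By Step 2, the nonempty set $V\setminus B$ splits as $X\cup Y$, with no edges from $X$ to $B$ or from $B$ to $Y$. By symmetry, assume $X\ne\emptyset$. Since $\delta>n/3\ge|X|/2$, (F1) shows that there is an edge from $X$ to $Y$. In particular, $Y\neq\emptyset$. Also by (F1),
$$\delta\le|X|/2+|Y|,\qquad \delta\le|Y|/2+|X| .$$
Together with $|X|+|Y|\le2n/3$, these give
$$2\zeta<n/3-z\le|X|,|Y|\le n/3+z. \tag{12}$$

Suppose that an edge $x'\to x$ within $X$ joins different colours. Let $B'=B\setminus(Z(x)\cup Z(x'))$, so $|B'|\ge n/3-2\zeta>\zeta$. For each $v\in B'$, Claim A gives $C(vx)\subseteq Z(x')$ and $|I(vx)|\le z+\zeta$. There are two consequences.

* Since $B'\setminus N^-(v)\subseteq I(vx)$, (F1) gives $|B'|\le2(z+\zeta)$. Hence $n\le6z+12\zeta$.
* Each $y\in N^+(x)\cap Y$ is adjacent to some $v\in B'$, and then $y\in C(vx)\subseteq Z(x')$. Hence $\delta\le|X|+\zeta$, and (12) gives $n\le9z+6\zeta$.

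Averaging these bounds yields $n\le7.5z+9\zeta$, contrary to $(*)$.

By (F3) and (12), $X$ is therefore monochromatic. By symmetry, so is $Y$. An edge from $X$ to $Y$ extends by (F3) to a triangle with a vertex of $B$, so $\chi_X+\chi_Y+\chi_B=0$.

Suppose that $y\to x$ with $y\in Y$ and $x\in X$. The colours force $C(yx)\subseteq B$. But $N^+(x)$ and $N^-(y)$ both avoid $B$, so they are disjoint subsets of $X\cup Y$. This gives $2\delta\le2n/3$, which is false. Thus $(B,X,Y)$ is cyclic.

**Step 4.** *Conclusion.*

Return to the original colouring $\chi$, and let $(V_0,V_1,V_2)$ be a cyclic partition. By (F1), $\delta\le|V_i|/2+|V_j|$ for all $i\ne j$. Adding the two inequalities with a given $j$ gives the lower bound in (8). Adding those for $(i,j)$ and $(j,i)$ gives the upper bound for the third part.

By (8) and $(*)$, each $G[V_i]$ has minimum outdegree at least
$$\delta-|V_{i+1}|\ge(n-7z)/6>\tfrac{14}9\zeta .$$
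It therefore contains a triangle, by Lemma 3.

Each part has more than $3\zeta$ vertices. So for any $u,v\in V_i$, (F3) gives $x\in V_{i+1}$ and $y\in V_{i+2}$ such that $uxy$ and $vxy$ are triangles. Hence $\chi$ has a constant value $\chi_i$ on $V_i$, with $3\chi_i=0$ and $\chi_0+\chi_1+\chi_2=0$. If two of these values were equal, all three would be. So the parts are exactly the classes of $\chi$. ∎

## 6. Absorption

Given $f:V\to\mathbb Z_3$, call a triangle $T$ *bad* if $f(T)\ne0$.

**Proposition 7.** *Let $n$ be a sufficiently large multiple of $3$. Suppose that $8z+9\zeta\le1.001n$ and that $G$ has no factor. Then there is $f:V\to\mathbb Z_3$ such that $\sigma:=f(V)\ne0$, no triangle $T$ has $f(T)=\sigma$, and any two bad triangles intersect.*

A set $S$ avoiding $x$ and $y$ *links* them if $G[S\cup\{x\}]$ and $G[S\cup\{y\}]$ both have factors. Two vertices are *$(\beta,\ell)$-reachable* if at least $\beta n^{3\ell-1}$ sets of size $3\ell-1$ link them. A set is *$(\beta,\ell)$-closed* if any two of its vertices are $(\beta,\ell)$-reachable. We use the following special case of a lemma of Han.

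**Lemma 8** ([2, Lemma 3.8]). *For every $\rho>0$ there are $\beta>0$ and $\ell$ such that the following holds for large $n$. Suppose that every vertex lies in at least $\rho n^2$ triangles and is $(\rho,1)$-reachable from at least $\rho n$ vertices. Then $V$ has a partition into $(\beta,\ell)$-closed sets, each of size at least $\rho n/2$.*

**Lemma 9.** *Every sufficiently large dense oriented graph satisfies the hypotheses of Lemma 8 with $\rho=10^{-3}$.*

*Proof.* Fix $v$, and put $P=N^+(v)$ and $M=N^-(v)$. Let $L$ be the set of edges from $P$ to $M$. Then $e=|L|$ is the number of triangles through $v$. Summing outdegrees over $P$ gives $e/|P|\ge\delta-|Z(v)|-|P|/2$, and the analogous bound holds for $M$. By $(*)$,
$$\frac e{|P|}+\frac e{|M|}\ge\frac{n-2z-3\zeta}2>\frac n3 .$$
As $|P|,|M|\ge2n/5$, we get $e\ge n^2/15$.

For $xy\in L$, the set $I(xy)$ contains the disjoint sets $(N^+(x)\cap M)\setminus N^+(y)$ and $(N^-(y)\cap P)\setminus N^-(x)$. By (F1) and Cauchy–Schwarz,
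$$\sum_{xy\in L}|I(xy)|\ge\frac12\sum_{x\in P}d_L(x)^2+\frac12\sum_{y\in M}d_L(y)^2\ge\frac{en}6 .$$
By (F2) and $z<n/7$, it follows that $\sum_{xy\in L}|C(xy)|\ge en/42\ge n^3/630$.

Each vertex lies in at most $e\le n^2/4$ of these sets $C(xy)$. So at least $4(\frac1{630}-\frac1{1000})n>n/500$ vertices lie in at least $n^2/1000$ of them. Every such vertex other than $v$ is $(\rho,1)$-reachable from $v$. ∎

*Proof of Proposition 7.* Fix a large constant $k$ and put $\mu=10^{-11}k^{-3}$. All implicit constants below are independent of $G$ and $n$.

Lemmas 8 and 9 give a partition $W_1,\dots,W_d$ into $(\beta,\ell)$-closed sets of size at least $n/2000$. The *type* of a set $S$ is $(|S\cap W_i|)_i\in\mathbb Z^d$. A type is *robust* if at least $\mu n^3$ triangles have that type. Let $\Lambda$ be the subgroup of $\mathbb Z^d$ generated by the robust types, and let $\mathbf u_i$ be the $i$th unit vector.

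*Merging parts.* Suppose that $\mathbf u_i-\mathbf u_j\in\Lambda$ for some $i\ne j$. Write
$$\mathbf u_i-\mathbf u_j=\sum_{r=1}^s\tau_r-\sum_{r=1}^s\tau'_r$$
with all $\tau_r,\tau'_r$ robust. The two sums have equal length because every robust type has coordinate sum $3$. We may take $s=O(1)$, since there are only finitely many possible sets of robust types.

Given $x\in W_i$ and $y\in W_j$, choose disjoint triangles of these $2s$ types, avoiding $x$ and $y$. Let $U$ and $U'$ be the unions corresponding to the first and second sum. The sets $U\cup\{y\}$ and $U'\cup\{x\}$ have the same type. Pair their vertices within parts, and choose a linking set for each pair, disjoint from everything chosen so far.

The union of $U$, $U'$ and these linking sets links $x$ and $y$. Indeed, when $x$ is added, tile $U$ by its triangles and tile each vertex of $U'\cup\{x\}$ with its linking set. The case of $y$ is symmetric.

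At every step, a positive proportion of all sets of the relevant size is available. Hence $x$ and $y$ are $(\Omega(1),\ell')$-reachable, where $\ell'=s+(3s+1)\ell$. Linking sets for pairs within a part can be padded to the same size with disjoint triangles, of which there are $\Omega(n^3)$. So we may merge $W_i$ and $W_j$, changing $\beta$ and $\ell$ to new constants.

After at most $2000$ mergers, recomputing $\Lambda$ each time, we may assume that $\Lambda$ contains no $\mathbf u_i-\mathbf u_j$ with $i\ne j$.

*Identifying the parts.* Suppose that $d\ge2$. Colour $W_i$ with $\mathbf u_i+\Lambda\in\mathbb Z^d/\Lambda$. These colours are distinct. The expected number of triangles of non-robust type in a random $k$-set is at most $2000^3\mu k^3<0.1$. By (F4), and since $k$ is large, some $k$-set $K$ induces a dense graph, meets every part, and contains only triangles of robust type.

Our colouring is zero-sum on $G[K]$. By Proposition 6, $d=3$ and the types $(3,0,0)$, $(0,3,0)$, $(0,0,3)$ and $(1,1,1)$ are robust. In this case let $f$ take the values $0,1,2$ on the three parts. If $d=1$, let $f=0$. In either case, every triple $X$ with $f(X)=0$ has a robust type.

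*Absorbers.* An *absorber* for a triple $X=\{x_1,x_2,x_3\}$ is a $9\ell$-set $F$, disjoint from $X$, such that $G[F]$ and $G[F\cup X]$ have factors. If $f(X)=0$, we obtain an absorber from a triangle $\{y_1,y_2,y_3\}$ with $y_i$ in the same part as $x_i$, together with disjoint sets linking $x_i$ and $y_i$. Thus every such $X$ has at least $\eta n^{9\ell}$ absorbers, for a constant $\eta>0$.

Let $\mathcal B$ be a family of disjoint bad triangles that either has size two, or has size at most one and is maximal. Take a constant $\gamma>0$ sufficiently small in terms of $\eta$, and select each $9\ell$-set independently with probability $\gamma n^{1-9\ell}$. By the Chernoff and Markov inequalities, with positive probability:

* the selected sets cover at most $\gamma n$ vertices;
* at most $4\gamma^2n$ pairs of them intersect;
* every triple $X$ with $f(X)=0$ has at least $\gamma\eta n/2$ selected absorbers.

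Discard every selected set that meets another selected set, meets $V(\mathcal B)$, or has no factor. The remaining family $\mathcal F$ contains at least $\gamma\eta n/4$ absorbers for every such $X$.

Deleting $r$ vertices increases $z$ by at most $r$ and does not increase $\zeta$. So Corollary 5 applies to $G-V(\mathcal F)-V(\mathcal B)$. Together with factors of the members of $\mathcal F$, it gives disjoint triangles covering exactly $V\setminus R$, where
$$V(\mathcal B)\subseteq R,\qquad |R|\le\gamma\eta n/4,\qquad 3\mid|R| .$$

Suppose that some subfamily $\mathcal B'\subseteq\mathcal B$, possibly empty, has $f(V(\mathcal B'))=f(R)$. Then $R'=R\setminus V(\mathcal B')$ has $3\mid|R'|$ and $f(R')=0$. So the numbers of vertices of $R'$ with $f$-values $0$, $1$ and $2$ are congruent modulo $3$. Hence $R'$ splits into triples of sum zero. Absorbing these into distinct members of $\mathcal F$, and adding $\mathcal B'$, gives a factor of $G$.

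Therefore no such $\mathcal B'$ exists. The subset sums of any two nonzero elements of $\mathbb Z_3$, equal or not, cover $\mathbb Z_3$. Thus $|\mathcal B|=2$ is impossible, and any two bad triangles intersect.

We may now take $\mathcal B=\{T\}$ for any bad triangle $T$, or $\mathcal B=\emptyset$ if there is none. None of the triangles covering $V\setminus R$ is then bad, so $f(R)=f(V)=\sigma$. Taking $\mathcal B'=\emptyset$ and $\mathcal B'=\mathcal B$ shows that $\sigma\ne0$ and $f(T)\ne\sigma$. ∎

## 7. Proof of Theorem 2

Assume that (2) holds, that $n$ is a large multiple of $3$, and that $G$ has no factor. We must find a divisibility barrier. Take $f$ and $\sigma$ from Proposition 7, and put $V_i=f^{-1}(i)$.

If there is no bad triangle, then $f$ is a zero-sum colouring. Since $\sigma\ne0$, it is nonconstant and its class sizes are not all congruent modulo $3$. Proposition 6 then gives a divisibility barrier.

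So let $T$ be a bad triangle. The graph $G-T$ is dense, and $f$ is zero-sum on it. Also $f$ is nonconstant on $G-T$, since $f(V\setminus T)=\sigma-f(T)\ne0$. Call an edge from $V_{i+1}$ to $V_i$ *backward*. By Proposition 6, after replacing $f$ by $-f$ if necessary, $G-T$ has no backward edge. Moreover, (8) gives
$$(n-2z)/3-3\le|V_i|\le(n+2z)/3+4 .$$
By (2), we have $2z+6\zeta\le\frac8{17}(n+23)$ and $7z+6\zeta\le\frac78(n+23)$. For large $n$ it follows that
$$2\zeta+1<|V_i|<\delta-\zeta-6. \tag{13}$$

Let $W$ be any set of at most three vertices meeting every bad triangle. Proposition 6 also applies to $f$ on $G-W$. It gives the same cyclic order, because some edge from $V_0$ to $V_1$ avoids $T\cup W$. Hence
$$\text{every backward edge meets }W. \tag{14}$$

**Case 1: no vertex lies in all bad triangles.**

For each vertex $u$, apply (14) with $W$ a bad triangle avoiding $u$. This shows that $u$ is incident with at most three backward edges.

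A triangle without backward edges is not bad. So there is a backward edge $a\to b$, with $a\in V_{i+1}$ and $b\in V_i$, say. By (13), $b$ has at least $\delta-|V_{i+1}|-3>\zeta+3$ out-neighbours in $V_i$. All but at most $\zeta+3$ vertices of $V_i$ are in-neighbours of $a$. Thus $C(ab)$ meets $V_i$. Symmetrically, it meets $V_{i+1}$.

The two resulting triangles have $f$-sums $1$ and $2$. One of these equals $\sigma$, a contradiction.

**Case 2: some vertex $u$ lies in all bad triangles.**

Adding a constant to $f$ changes neither $\sigma$ nor any triangle sum, and it preserves the backward edges. So assume $f(u)=\sigma$. Put
$$U_i=V_i\setminus\{u\},\qquad n_i=|U_i|,\qquad P_i=N^+(u)\cap U_i,\qquad M_i=N^-(u)\cap U_i .$$
By (14), $(U_0,U_1,U_2)$ is a cyclic partition of $G-u$. Since $f(V\setminus\{u\})=0$, we have $n_1\equiv n_2\pmod3$.

No triangle has sum $\sigma$, so there are no edges from $P_0$ to $M_0$ or from $P_1$ to $M_2$. An edge from $M_2$ to $P_1$ would be backward. Thus no vertex of $P_1$ is adjacent to a vertex of $M_2$, and so
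$$\text{if one of }P_1,M_2\text{ has more than }\zeta\text{ vertices, the other is empty.} \tag{15}$$

If $M_0=\emptyset$, then $|M_2|\ge\delta-n_1>\zeta$, so $P_1=\emptyset$. Then $(U_0,U_1,U_2\cup\{u\})$ is a cyclic partition of $G$. It is a divisibility barrier because $n_1\not\equiv n_2+1\pmod 3$. Symmetrically, if $P_0=\emptyset$, then $(U_0,U_1\cup\{u\},U_2)$ is a divisibility barrier.

It remains to rule out the case that $P_0$ and $M_0$ are both nonempty. Let $s=|Z(u)\cap U_0|\le\zeta-1$. Applying (F1) to outdegrees in $P_0$ and to indegrees in $M_0$ gives
$$\delta\le\frac{|P_0|-1}2+s+n_1,\qquad\delta\le\frac{|M_0|-1}2+s+n_2 .$$
Add these, using $|P_0|+|M_0|=n_0-s$ and $n_0+n_1+n_2=n-1$. We obtain
$$n_0\le2z+3s-4\le2z+3\zeta-7. \tag{16}$$

Next we show that $\delta<n_0+n_1/2$. If $|P_1|<n_1/2$, then the average indegree in $G$ of the vertices of $U_1$ is at most
$$n_0+\frac{n_1-1}2+\frac{|P_1|}{n_1}<n_0+\frac{n_1}2 .$$
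Otherwise $|P_1|>\zeta$ by (13), so $M_2=\emptyset$ by (15). As $P_0\ne\emptyset$, we then have $d^-(u)\le n_0-1+n_1/2$. In both cases $\delta<n_0+n_1/2$.

By integrality, $2\delta\le2n_0+n_1-1$. Symmetrically, $2\delta\le2n_0+n_2-1$. Adding these gives
$$3n_0\ge n-2z+3. \tag{17}$$
Together, (16) and (17) yield $8z+9\zeta\ge n+24$, contrary to (2). This proves Theorem 2, and hence Theorem 1. ∎
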